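\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ti}{\widetilde}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Normalized solutions to Schr\"odinger equations with a bounded potential on general large domains and on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study positive solutions of
\[
-\De u+V(x)u+\la u=|u|^{q-2}u+\be|u|^{p-2}u,\qquad \int u^2\,dx=\al,
\]
where $N\ge3$ and $2<p<2+\frac4N<q<2^*$. We assume only that $V\in L^\infty\cap L^{N/2}$ and that $\|V_-\|_{N/2}$ is less than the Sobolev constant. We find a mountain pass solution on every bounded domain containing a large ball, and confirm the conjecture of Bartsch, Qi and Zou that their results do not need convexity. On $\R^N$ a solution always exists for small $\al$. It exists for every such potential and every $\al>0$ if and only if $\be=0$ and $N\in\{3,4\}$. If $V$ is positive on a set of positive measure, there are infinitely many positive solutions for all $N$, $\be$ and $\al$.
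\end{abstract}

\section{Introduction and main results}

Standing waves $\Phi(t,x)=e^{i\la t}u(x)$ of the nonlinear Schr\"odinger equation
\[
i\partial_t\Phi+\De\Phi-V(x)\Phi+f(\Phi)=0,\qquad f(u)=|u|^{q-2}u+\be|u|^{p-2}u,
\]
occur in models of nonlinear optics and of Bose--Einstein condensation. The evolution preserves the $L^2$ norm, and prescribing it leads to the problem
\begin{equation}\label{eq}
\begin{cases}
-\De u+V(x)u+\la u=f(u)\quad\text{in }D,\\
u\in H^1_0(D),\quad \int_D u^2\,dx=\al,
\end{cases}
\end{equation}
in which $\la\in\R$ is unknown. Throughout, $D$ is a bounded domain or $\R^N$, $N\ge3$, $\be\in\R$ and $2<p<2+\frac4N<q<2^*=\frac{2N}{N-2}$. The solutions are the critical points of
\[
E_V(u)=\frac12\int\left(|\nabla u|^2+Vu^2\right)-\int F(u),\qquad F(u)=\frac{|u|^q}{q}+\be\frac{|u|^p}{p},
\]
on $S_\al(D)=\{u\in H^1_0(D):\|u\|_2^2=\al\}$.

For $V=0$ and $D=\R^N$, bounded Palais--Smale sequences come from dilations, as in Jeanjean \cite{J} and, for combined powers, Soave \cite{So}. With a potential, dilations produce a term that must be controlled by further assumptions on $V$. In this way Bartsch, Molle, Rizzi and Verzini \cite{BMRV} treated $V\ge0$, and Molle, Riey and Verzini \cite{MRV} treated $V\le0$, both for $\be=0$ and under smallness conditions on the potential or the mass; see also \cite{DZ}.

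Bartsch, Qi and Zou \cite{BQZ} solved \eqref{eq} on large dilates of a smooth convex domain. Their mountain pass solutions require $V\in C^1$ with $x\cdot\nabla V$ bounded. They conjectured that convexity is not essential \cite[Remark 1.5]{BQZ}. They also obtained solutions of small mass on $\R^N$ under a condition $(V_1)$, which says that $V$ increases towards infinity along a cone of directions, with a derivative that decays more slowly than any exponential. The journal version of \cite{BQZ} and the subsequent papers \cite{WY,LL,JZ} use convex or star-shaped domains for the mountain pass solution. General smooth domains were reached in \cite{CLY} for the pure Sobolev critical power, without potential and for small mass. Using the monotonicity trick with Morse index information \cite{BCJS} and blow-up analysis, Carrillo and Jeanjean \cite{CJ} found solutions of small mass for bounded radial potentials, and He, Ikoma and Ji \cite{HIJ} did so for periodic ones. The latter paper reaches all masses when $N\le4$ and the nonlinearity is confined to a bounded set.

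We write $V_+=\max\{V,0\}$ and $V_-=\min\{V,0\}$. Let $S$ be the best constant in $S\|u\|_{2^*}^2\le\|\nabla u\|_2^2$, and $C_{N,s}$ the best constant in $\|u\|_s^s\le C_{N,s}\|u\|_2^{s-N(s-2)/2}\|\nabla u\|_2^{N(s-2)/2}$. Of the assumptions in \cite{BQZ} we keep only the first, and without continuity:
\begin{itemize}
\item[$(V_0)$] $V\in L^\infty(\R^N)\cap L^{N/2}(\R^N)$ and $\kappa:=1-\|V_-\|_{N/2}S^{-1}>0$.
\end{itemize}
Set $\al_V=\infty$ if $\be\le0$. If $\be>0$ set, as in \cite[Theorem 1.3]{BQZ},
\[
\al_V=\left(\frac{\kappa}{2N(q-p)}\right)^{\frac N2}\left(\frac{q(4-N(p-2))}{C_{N,q}}\right)^{\frac{4-N(p-2)}{2(q-p)}}\left(\frac{p(N(q-2)-4)}{\be C_{N,p}}\right)^{\frac{N(q-2)-4}{2(q-p)}}.
\]
A second threshold $\bar\al\in(0,\al_V]$, depending only on $N,p,q,\be,V$, is defined in \eqref{albar}. It satisfies
\begin{equation}\label{full}
\bar\al=\al_V\quad\text{if $\be\ge0$, $N\le4$ and $V\le0$ outside a ball.}
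\end{equation}

\begin{thm}\label{domain}
Assume $(V_0)$ and $0<\al<\al_V$. There are $R_\al,C_\al>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] On every bounded domain $D$ containing a ball of radius $R_\al$, problem \eqref{eq} has a mountain pass type solution with $u>0$, $E_V(u)>0$ and $|\la|+\|u\|_{H^1}+\|u\|_\infty\le C_\al$.
\item[\rm(ii)] If $\be>0$, there is also a positive local minimizer with the same bounds, $E_V(u)<0$ and $\la\ge1/C_\al$.
\item[\rm(iii)] Let $\Om\ni0$ be a bounded $C^1$ domain and let $(\la_r,u_r)$ be the solution from {\rm(i)} on $D=r\Om$. If $\al<\bar\al$, then $\liminf_{r\to\infty}\la_r>0$.
\end{itemize}
\end{thm}

This proves the conjecture and removes all conditions on $\nabla V$ from \cite[Theorems 1.1 and 1.4]{BQZ}. Our main result concerns the whole space.

\begin{thm}\label{main}
Let $D=\R^N$.
\begin{itemize}
\item[\rm(i)] If $(V_0)$ holds, $\be=0$ and $N\in\{3,4\}$, then for every $\al>0$ problem \eqref{eq} has a solution with $u>0$, $\la>0$ and $E_V(u)>0$.
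\item[\rm(ii)] If $(V_0)$ holds and $N,\be$ are arbitrary, such a solution $u_\al$ exists for $0<\al<\bar\al$, and it can be chosen so that $E_V(u_\al)\to\infty$ as $\al\to0$.
\item[\rm(iii)] If $\be\ne0$ or $N\ge5$, there are a smooth $V$ satisfying $(V_0)$ and a mass $\al>0$ for which \eqref{eq} has no positive solution. Moreover, {\rm(i)} fails if $S$ is replaced in $(V_0)$ by any larger number.
\end{itemize}
\end{thm}

Theorem \ref{main} is assembled from the next three results.

\begin{thm}\label{negative}
Assume $(V_0)$, $V\le0$ and $D=\R^N$. For $0<\al<\bar\al$, problem \eqref{eq} has a mountain pass type solution with $u>0$, $\la>0$ and $E_V(u)>0$, whose energy tends to $\infty$ as $\al\to0$. If $\be>0$, a mountain pass type solution with $u>0$, $\la\ge0$ and $E_V(u)>0$ exists for all $0<\al<\al_V$.
\end{thm}

Let $Q\in H^1(\R^N)$ be the positive radial solution of $-\De Q+Q=Q^{q-1}$, and let $\sigma=N-\frac4{q-2}$. The bounds on $q$ say exactly that $0<\sigma<2$.

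\begin{thm}\label{many}
Let $V\in L^\infty(\R^N)$ be positive on a set of positive measure, and assume $\int_{B(y,1)}|V|\to0$ as $|y|\to\infty$. Let $\al>0$ and $\be\in\R$ be arbitrary. Then for every large integer $k$, problem \eqref{eq} on $\R^N$ has a positive solution $(\la_k,u_k)$, and
\[
\la_k=(1+o(1))\left(k\|Q\|_2^2/\al\right)^{2/\sigma},\qquad E_V(u_k)\to\infty\qquad\text{as }k\to\infty.
\]
\end{thm}

The potential $V_*(x)=-N(N-2)(1+|x|^2)^{-2}$ satisfies $\|V_*\|_{N/2}=S$.

\begin{thm}\label{nonexist}
Problem \eqref{eq} on $\R^N$ has no positive solution in the following cases:
\begin{itemize}
\item[\rm(i)] $\be\ne0$, $V=0$, and $\al$ is large;
\item[\rm(ii)] $\be=0$, $V=\theta V_*$ with $\theta>1$ fixed, and $\al$ is large;
\item[\rm(iii)] $\be=0$, $N\ge5$, $\al$ is large, and $V=\theta V_*$ with $\theta_\al<\theta\le1$, for a suitable $\theta_\al<1$.
\end{itemize}
\end{thm}

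\begin{remark}\rm
a) Theorem \ref{main}(ii) removes $(V_1)$ and the condition on $x\cdot\nabla V$ from \cite[Theorems 1.8 and 1.9]{BQZ}. The potentials $\theta V_*$, $0<\theta<1$, satisfy both $(V_0)$ and $(V_1)$, so adding $(V_1)$ does not remove the restriction $N\le4$. For $\be>0$, Theorem \ref{nonexist}(i) is due to Jeanjean, Zhang and Zhong \cite{JZZ}.

b) We do not determine the exact set of admissible masses for an individual $V\le0$ when $\be\ne0$ or $N\ge5$. We do not study solutions of negative energy on $\R^N$. The solutions of Theorem \ref{many} have $k$ peaks and are not claimed to be of mountain pass type.
\end{remark}

Three observations drive the proofs. First, the potential energy is linear in the density $u^2$, while $E_V$ is strongly concave along a suitable segment of densities whenever $\|u\|_q$ is large. This bounds Palais--Smale sequences without a Pohozaev identity or the monotonicity trick. Second, when $V\le0$, a configuration that splits into several pieces can be bypassed below its energy level. Here we use a separating set in the spirit of Ghoussoub and Preiss \cite{GP} and Hofer \cite{H}. Third, if a fixed mass is divided among $k$ peaks of width $\ep$, then $k\ep^2\to0$, so a Lyapunov--Schmidt reduction works in $H^1$ uniformly in $k$. The scheme of maximizing over the positions and adding one peak at a time comes from work on the fixed frequency problem by Cerami, Passaseo and Solimini \cite{CPS} and Ao and Wei \cite{AW}; see also \cite{KW,LNW}. Normalized concentrating solutions were constructed in \cite{PPVV}, and normalized multibump solutions of periodic problems in \cite{AcW}.

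Section 2 constructs the Palais--Smale sequences and proves Theorem \ref{domain}. Section 3 contains the proofs of the other theorems.

\section{Normalized solutions in large bounded domains}

In this section we assume $(V_0)$ and $0<\al<\al_V$, and we write $E=E_V$ and $\|\cdot\|=\|\cdot\|_{H^1}$. Constants do not depend on $D$. Functions on $D$ are extended by zero. Throughout the paper we pass to subsequences without comment.

\subsection{Bounded Palais--Smale sequences}

Here $D=\R^N$ is allowed. For $u\in S_\al(D)$ we have $E(u)\ge h(\|\nabla u\|_2)$, where
\[
h(t)=\frac\kappa2t^2-\frac{\be_+C_{N,p}}p\al^{\frac{2p-N(p-2)}4}t^{\frac{N(p-2)}2}-\frac{C_{N,q}}q\al^{\frac{2q-N(q-2)}4}t^{\frac{N(q-2)}2}.
\]
Maximizing $t^{-N(p-2)/2}h(t)$ shows that $\al<\al_V$ is equivalent to $h_\al:=\max h>0$. The number $h_\al$ decreases in $\al$ and tends to $\infty$ as $\al\to0$. Let $h(t_\al)=h_\al$. Fix $L>-\min_{[0,t_\al]}h$, and fix $\delta\in(0,t_\al)$ so small that $E\le h_\al/2$ on the first of the sets
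\[
X_0=\{u\in S_\al(D):\|\nabla u\|_2\le\delta\},\qquad X_1=\{u\in S_\al(D):E(u)\le-L\}.
\]
Let $\Gamma$ be the set of paths in $S_\al(D)$ from $X_0$ to $X_1$, and let $c=\inf_{\ga\in\Gamma}\max_\ga E$. Every such path meets $\{\|\nabla u\|_2=t_\al\}$, so $c\ge h_\al$.

Fix $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$ and $\|\varphi\|_2^2=\al$, and put $\varphi_t=t^{N/2}\varphi(t(\cdot-x_0))$. With positive constants independent of $x_0$,
\begin{equation}\label{test}
E(\varphi_t)\le C_1t^2-\be C_2t^{\frac{N(p-2)}2}-C_3t^{\frac{N(q-2)}2}.
\end{equation}
Choose $t_0>0$ so small that $\|\nabla\varphi_{t_0}\|_2\le\delta$ and, if $\be>0$, the right side of \eqref{test} is negative at $t_0$. Set $R_\al=1/t_0$ and assume from now on that $B(x_0,R_\al)\subset D$. The path $(\varphi_t)_{t\ge t_0}$ shows that $c\le\bar c$, with $\bar c$ independent of $D$.

\begin{lemma}\label{concave}
For every $M>0$ there is $K_M$ with the following property. If $u\in S_\al(D)$ and $\|u\|_q\ge K_M$, there is a path $(u_t)_{0\le t\le1/3}$ in $S_\al(D)$ starting at $u$, along which $E$ is nonincreasing, such that $E(u_{1/3})\le E(u)-M$. Each $u_t$ is the product of $u$ and a function with values in $[\frac12,2]$.
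\end{lemma}

\begin{proof}
Let $m(\xi)=\al^{-1}\int u^2e^{i\xi\cdot x}dx$. The Hausdorff--Young inequality with exponents $1+\frac2N$ and $1+\frac N2$ gives
\[
\left|\{\xi:|m(\xi)|>\tfrac12\}\right|\le C\left(\int|u|^{2+4/N}\right)^{N/2}.
\]
Hence there is $\xi$ with $|m(\xi)|\le\frac12$ and $|\xi|^2\le C\int|u|^{2+4/N}$. The function $e^{i\xi\cdot x}-m(\xi)$ has modulus between $\frac12$ and $\frac32$. Therefore its real part or its imaginary part, which we call $\chi$, satisfies
\[
\int\chi u^2=0,\qquad|\chi|\le\tfrac32,\qquad|\nabla\chi|\le|\xi|,\qquad\int\chi^2|u|^q\ge\tfrac18\|u\|_q^q.
\]
For $|t|\le\frac13$ put $u_t=u\sqrt{1+t\chi}\in S_\al(D)$. Then $\int Vu_t^2$ is affine in $t$, and
\[
|\nabla u_t|^2=(1+t\chi)|\nabla u|^2+tu\nabla u\cdot\nabla\chi+\frac{t^2u^2|\nabla\chi|^2}{4(1+t\chi)}.
\]
Consequently
\begin{align*}
4\frac{d^2}{dt^2}E(u_t)&=\int\frac{u^2|\nabla\chi|^2}{(1+t\chi)^3}-\int\frac{\chi^2\left((q-2)|u_t|^q+\be(p-2)|u_t|^p\right)}{(1+t\chi)^2}\\
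&\le C\int\left(|u|^{2+4/N}+|u|^p\right)-2c_1\|u\|_q^q\le C'-c_1\|u\|_q^q
\end{align*}
with $c_1>0$, by Young's inequality. Replacing $\chi$ by $-\chi$ if necessary, we may assume that $\frac d{dt}E(u_t)\le0$ at $t=0$. The lemma follows.
\end{proof}

Let $A$ be the union of the path components of $\{u\in S_\al(D):E(u)<c\}$ that meet $X_0$, and let $B$ be the union of the other components. These sets are disjoint and open in $S_\al(D)$. We have $X_0\subset A$ and, by the definition of $c$, $X_1\subset B$.

\begin{lemma}\label{PS}
There are $\la\in\R$ and nonnegative $u_n\in S_\al(D)$ with $|\la|+\|u_n\|\le C$ such that
\[
E(u_n)\to c,\qquad E'(u_n)+\la u_n\to0\ \text{ in }H^{-1}(D),\qquad\dist(u_n,A)-\dist(u_n,B)\to0.
\]
\end{lemma}

\begin{proof}
For $0<\ep<1$ take $\ga\in\Gamma$ with $\max_\ga E<c+\ep^2$, and replace it by $|\ga|$. Let $M=\bar c+1+L$, and fix $K\ge K_M$, independent of $D$, with $\|u\|_q<K$ on $X_0$. If $\|\cdot\|_q$ reaches $K$ along $\ga$, stop at the first such point and continue with the path of Lemma \ref{concave}. The resulting path, still called $\ga$, belongs to $\Gamma$ and consists of nonnegative functions with $E<c+\ep^2$ and $\|u\|_q\le2K$. Hence $\|u\|\le C$ on $\ga$.

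Every path in $\Gamma$ meets $\Sigma=\{u\in S_\al(D):\dist(u,A)=\dist(u,B)\}$. Since $\Sigma$ is disjoint from $A\cup B$, we have $E\ge c$ on $\Sigma$. Let $\nabla E$ be the gradient on $S_\al(D)$, and let $\psi:\R\to[0,1]$ be smooth, with $\psi=0$ below $h_\al/2$ and $\psi=1$ above $h_\al$. Deform $\ga$ for time $\ep$ by the flow of $-\psi(E)\nabla E/(1+\|\nabla E\|)$. The endpoints stay fixed, so the flow line of some point $u_\ep$ of $\ga$ ends in $\Sigma$. This flow line has length at most $\ep$, and $c\le E<c+\ep^2$ on it. It therefore contains a point where $\|\nabla E\|^2\le\ep(1+\|\nabla E\|)$. As $\nabla E$ is uniformly continuous on bounded sets, $\nabla E(u_\ep)\to0$ as $\ep\to0$. The multipliers $-E'(u_\ep)u_\ep/\al$ are bounded, and we take a convergent sequence of them.
\end{proof}

\subsection{Proof of Theorem \ref{domain}}

Recall that $H^1(\R^N)$ solutions of our equation with a bounded potential are of class $C^1$ and vanish at infinity. Let $\mathcal Z$ be the set of positive $w\in H^1(\R^N)$ that solve
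\[
-\De w+Vw=f(w)\qquad\text{or}\qquad-\De w=f(w).
\]

\begin{lemma}\label{basic}
Let $\mathcal V\in L^\infty\cap L^{N/2}$ and let $w\in H^1_0(D)$ be a positive solution of $-\De w+(\mathcal V+\la)w=f(w)$.
\begin{itemize}
\item[\rm(i)] For all $\phi\in C_c^\infty(D)$,
\[
-\la\|\phi\|_2^2\le\int\left(|\nabla\phi|^2+\mathcal V\phi^2\right)+|\be|\,\|w\|_p^{p-2}\|\phi\|_p^2.
\]
In particular $\la\ge0$ if $D=\R^N$.
\item[\rm(ii)] If $D=\R^N$, then $\|w\|_\infty^{q-2}\le C(1+\la)$, where $C$ depends only on $N,p,q,\be$ and a bound for $\|\mathcal V\|_\infty$.
\item[\rm(iii)] Let $D=\R^N$ and $\be\ge0$. Then $\la>0$ if $\mathcal V=0$, and also if $N\le4$ and $\mathcal V\le0$ outside a ball.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Test the equation with $\phi^2/w$. For the last assertion take $\phi=\varphi_t$ and let $t\to0$.

(ii) Otherwise there are solutions $w_n$, with maxima $m_n=w_n(x_n)$, such that $m_n^{q-2}/(1+\la_n)\to\infty$. The functions $m_n^{-1}w_n(x_n+m_n^{1-q/2}\,\cdot)$ converge locally to a positive entire solution of $-\De v=v^{q-1}$. No such solution exists \cite{GS}.

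(iii) Suppose $\la=0$. If $\mathcal V=0$, the Pohozaev identity gives $\int f(w)w=2^*\int F(w)$, which is impossible since $p,q<2^*$. In the second case $w$ is superharmonic outside a ball, so $w\ge c_1|x|^{2-N}$ there, and $w\notin L^2$.
\end{proof}

Thus $M_0=\sup_{w\in\mathcal Z}\|w\|_\infty$ is finite; we set $M_0=0$ if $\mathcal Z=\emptyset$. With $\inf\emptyset=\infty$, define
\begin{equation}\label{albar}
\bar\al=\begin{cases}\inf_{w\in\mathcal Z}\|w\|_2^2&\text{if }\be\le0,\\[2pt]
\sup\left\{\al<\al_V:h_\al>\al\left(M_0^{q-2}+\be M_0^{p-2}\right)\right\}&\text{if }\be>0.\end{cases}
\end{equation}
Lemma \ref{basic}(iii) gives \eqref{full}. Clearly $\bar\al>0$ if $\be>0$. If $\be\le0$ and $w\in\mathcal Z$, then $\kappa S\|w\|_{2^*}^2\le\|w\|_q^q\le\|w^{q-2}\|_{N/2}\|w\|_{2^*}^2$. Hence $(\kappa S)^{N/2}\le M_0^{N(q-2)/2-2}\|w\|_2^2$, and again $\bar\al>0$.

\begin{proof}[\bf Proof of Theorem \ref{domain}]
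(i) The embedding $H^1_0(D)\subset L^s(D)$ is compact for $s<2^*$. So the sequence of Lemma \ref{PS} converges strongly to a solution $u\ge0$ with $E(u)=c$, and $u>0$ by the strong maximum principle. We have $-\De u\le C(u+u^{q-1})$ and $\|u\|\le C$. Moser iteration, which uses only the Sobolev inequality in $H^1_0(D)$, bounds $\|u\|_\infty$ independently of $D$.

(ii) As in \cite{BQZ}, minimize $E$ on $\{u\in S_\al(D):\|\nabla u\|_2\le t_\al\}$. There is a nonnegative minimizer $u$, and $E(u)\le E(\varphi_{t_0})\le-1/C$. Thus $\|\nabla u\|_2<t_\al$, and $u$ is a positive solution with $\la\al=\int(f(u)u-2F(u))-2E(u)\ge2/C$. The upper bounds follow as in (i).

(iii) Suppose $r_n\to\infty$ and $\la_{r_n}\to\la\le0$. Lemma \ref{basic}(i) with $\phi=\varphi_t$ gives $\la=0$. Write $u_n=u_{r_n}$ and let $\max u_n=u_n(x_n)\to m$. From $E(u_n)=\int(\frac12f(u_n)u_n-F(u_n))-\frac12\la_{r_n}\al$ we get
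\begin{equation}\label{height}
h_\al\le\al\left(m^{q-2}+\be_+m^{p-2}\right),
\end{equation}
so $m>0$. Since $-\De u_n\le Cu_n$ in $\R^N$, we have $u_n(x_n)\le C\|u_n\|_{L^2(B(x_n,1))}$. Therefore $u_n(\cdot+x_n)\rightharpoonup w\ne0$.

If $\dist(x_n,\partial(r_n\Om))$ stays bounded, then $|x_n|\to\infty$ and $r_n\Om-x_n$ converges to a half-space $H$. Then $w\in H^1_0(H)$ is a bounded nontrivial solution of $-\De w=f(w)$ in $H$, and there is none \cite{EL}. So the distance tends to infinity and the convergence is locally uniform. A translate of $w$ belongs to $\mathcal Z$, with $\|w\|_2^2\le\al$ and $\|w\|_\infty=m$. In view of \eqref{albar} and \eqref{height}, this contradicts $\al<\bar\al$.
\end{proof}

\section{Normalized solutions in $\R^N$}

\subsection{Proof of Theorem \ref{negative}}

Assume $(V_0)$, $V\le0$ and $\al<\al_V$. Let $\la$ and $u_n$ be given by Lemma \ref{PS} with $D=\R^N$. Set
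\[
J(u)=E(u)+\frac\la2\|u\|_2^2,\qquad\pi(u)=\sqrt\al\,u/\|u\|_2.
\]
We call two points \emph{joined} if they lie in the same path component of $\{u\in S_\al(\R^N):E(u)<c\}$.

\begin{lemma}\label{sides}
Let $(\phi_n)$ be bounded in $H^1$, with $\int u_n\phi_n\to0$ and $\limsup J''(u_n)[\phi_n,\phi_n]<0$. For each small $\tau>0$ and all large $n$, one of the points $\pi(u_n\pm\tau\phi_n)$ lies in $A$ and the other in $B$.
\end{lemma}

\begin{proof}
Put $e_{n,v}(t)=E(\pi(v+t\phi_n))$. Since $J'(u_n)\to0$, we have $e_{n,u_n}'(0)\to0$ and $e_{n,u_n}''(0)=J''(u_n)[\phi_n,\phi_n]+o(1)$. The map $J''$ is uniformly continuous on bounded sets. So there are $a,\tau_0>0$ such that $e_{n,v}''(t)\le-2a$ whenever $|t|\le\tau_0$, $\|v-u_n\|\le\tau_0$ and $n$ is large. For $0<\tau\le\tau_0$ this gives
\begin{equation}\label{drop}
E(\pi(u_n\pm\tau\phi_n))\le c-a\tau^2+o(1).
\end{equation}
As $\tau$ is arbitrary, $\dist(u_n,A\cup B)\to0$. By Lemma \ref{PS}, both $\dist(u_n,A)$ and $\dist(u_n,B)$ tend to $0$.

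Choose $v_n\in A$ with $\|v_n-u_n\|\to0$. By concavity, $e_{n,v_n}\le E(v_n)<c$ on $[0,\tau]$ or on $[-\tau,0]$. So $\pi(v_n\pm\tau\phi_n)\in A$ for one choice of sign. By \eqref{drop}, this point is joined to $\pi(u_n\pm\tau\phi_n)$ by the projection of a short segment. The same argument applies to $B$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{negative}]
We produce a positive solution at the level $c\ge h_\al$. We shall use that multiplication by $V$ is compact from $H^1$ to $H^{-1}$.

{\bf Step 1.} \emph{Some sequence of translates of $u_n$ has a nonzero weak limit.} Otherwise $u_n\to0$ in $L^p\cap L^q$ by Lions' lemma \cite{L}. Then $\|\nabla u_n\|_2^2\to2c$ and $-\De u_n+\la u_n\to0$ in $H^{-1}$. Hence $\la<0$, and the measures $|\widehat u_n|^2d\xi$ concentrate on the sphere $|\xi|^2=-\la$. Let $G$ be the indicator function of a ball about $0$, with radius chosen so that $\widehat G<0$ on this sphere. Then $\int(G*u_n)u_n<0$ for large $n$, contradicting $u_n\ge0$.

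Up to translation, the nonzero limit is a positive solution for the potential $V$ or $0$. Thus $\la\ge0$ by Lemma \ref{basic}(i). If $\be\le0$ and $\al<\bar\al$, then $\la>0$ by \eqref{albar}.

{\bf Step 2.} \emph{The case $\la>0$.} We use the standard decomposition of bounded Palais--Smale sequences \cite{BC,JT}. It gives $m\ge1$ and
\[
u_n=\sum_{j=1}^mw_{j,n}+o(1)\ \text{ in }H^1,\qquad w_{j,n}=w_j(\cdot-y_n^j),\qquad|y_n^i-y_n^j|\to\infty\ \ (i\ne j).
\]
For each $j$, either $y_n^j=0$ and $w_j$ is a positive critical point of $J$, or $|y_n^j|\to\infty$ and $w_j$ is a positive solution of $-\De w+\la w=f(w)$. The masses $\al_j=\|w_j\|_2^2$ add up to $\al$. Let
\[
g_j(t)=\lim_{n\to\infty}J(tw_{j,n})=a_jt^2-\be b_jt^p-d_jt^q,\qquad a_j,b_j,d_j>0.
\]
Then $g_j'(1)=0$ and $\sum g_j(1)=c+\la\al/2$. The function $g_j'(t)/t$ (if $\be\ge0$) or $g_j'(t)/t^{p-1}$ (if $\be<0$) has negative derivative. So $1$ is the only maximum point of $g_j$ on $[0,\infty)$, and $g_j''(1)<0$. Since $V\le0$, we also have $J(tw_{j,n})\le g_j(t)$.

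Suppose $m\ge2$. On $T=\{t\in[0,\infty)^m:\sum\al_jt_j^2=\al\}$ define $\Psi_n(t)=\pi(\sum t_jw_{j,n})$. Then $E(\Psi_n(t))\to\sum g_j(t_j)-\la\al/2$ uniformly. The limit is less than $c$ except at $\mathbf 1=(1,\dots,1)$. Lemma \ref{sides} applies to $\phi_n=w_{1,n}/\al_1-w_{2,n}/\al_2$, and $\pi(u_n\pm\tau\phi_n)=\Psi_n(t^\pm)+o(1)$ for some $t^\pm\in T\setminus\{\mathbf1\}$. Hence $\Psi_n(t^+)$ and $\Psi_n(t^-)$ are not joined for large $n$. If $m\ge3$ this is absurd, because $T\setminus\{\mathbf 1\}$ is path connected.

If $m=2$, it follows that $\pi(w_{1,n})$ and $\pi(w_{2,n})$ are not joined. Consider the path
\[
\pi\left(\max\{(1-\theta)w_{1,n},\theta w_{2,n}\}\right),\qquad0\le\theta\le1.
\]
Its points have the form $v=\max\{sw_{1,n},tw_{2,n}\}$ with $s^2\al_1\le\al$ and $t^2\al_2\le\al$. With $z=\min\{sw_{1,n},tw_{2,n}\}$ we have
\[
J(v)=J(sw_{1,n})+J(tw_{2,n})-J(z)\le g_1(s)+g_2(t)-J(z).
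\]
Now $\|z\|_\infty\to0$ uniformly in $\theta$, so $(V_0)$ gives $J(z)\ge\frac\la4\|z\|_2^2$ for large $n$. Either $z\ne0$, or one of $s,t$ vanishes. In both cases $J(v)<g_1(1)+g_2(1)$, that is, $E(v)<c$. This is a contradiction.

Thus $m=1$. If $y_n^1=0$ or $V=0$, then $w=w_1$ is the required solution. Otherwise let $w^t=t^{N/2}w(t\,\cdot)$ and
\[
e(t)=E_0(w^t)=at^2-\be bt^{N(p-2)/2}-dt^{N(q-2)/2},\qquad a,b,d>0.
\]
We have $e(1)=c>0$, and $e'(1)=0$ by the Pohozaev identity for the autonomous equation. If $\be\le0$, then $e$ has only one critical point in $(0,\infty)$. If $\be>0$, it has at most two, and one of them is a local minimum at a negative level. In both cases $\max e=c$. Since $V\le0$, $V\ne0$ and $w>0$, we get $E(w^t)<e(t)\le c$ for all $t>0$. This joins $X_0$ to $X_1$, which is impossible.

{\bf Step 3.} \emph{The case $\la=0$, $\be>0$.} Let $u_n\rightharpoonup u_0$ and $z_n=u_n-u_0$. By Lemma \ref{basic}(iii), every sequence of translates of $z_n$ tends weakly to $0$. Hence $z_n\to0$ in $L^p\cap L^q$, and testing $E'(u_n)-E'(u_0)$ with $z_n$ gives $\|\nabla z_n\|_2\to0$. Thus $E(u_0)=c$ and $u_0\in\mathcal Z$. Let $\al_1=\|u_0\|_2^2$, and suppose that $\al_2=\al-\al_1>0$.

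As before, $g(t)=E(tu_0)$ attains its maximum $c$ only at $t=1$, and $g''(1)<0$. Moreover $E(\pi(t_1u_0+t_2z_n))\to g(t_1)$ uniformly on the arc $T$. Apply Lemma \ref{sides} to $\phi_n=u_0/\al_1-z_n/\al_2$. As in Step 2, one of $\pi(u_0)$, $\pi(z_n)$ lies in $A$ and the other in $B$. Since $\pi(z_n)\in X_0$ for large $n$, we have $\pi(u_0)\in B$.

On the other hand, for small $s$ the path
\[
v_t=\left(t^2u_0^2+\nu_t^2\varphi_s^2\right)^{1/2},\qquad\nu_t=(1-t^2\al_1/\al)^{1/2},\qquad0\le t\le\sqrt{\al/\al_1},
\]
runs in $S_\al(\R^N)$ from $\varphi_s\in X_0$ to $\pi(u_0)$. We have $|\nabla v_t|^2\le t^2|\nabla u_0|^2+\nu_t^2|\nabla\varphi_s|^2$ and $F(v_t)\ge F(tu_0)+F(\nu_t\varphi_s)$. Therefore
\[
E(v_t)\le g(t)+C_1s^2-\be C_2\nu_t^ps^{N(p-2)/2}.
\]
Near $t=1$ the factor $\nu_t$ is bounded below, and away from $t=1$ the function $g$ stays below $c$ by a fixed amount. Since $N(p-2)/2<2$, the whole path lies in $\{E<c\}$ for small $s$. So $\pi(u_0)\in A$, a contradiction.

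Hence $\al_1=\al$, and $(0,u_0)$ solves \eqref{eq}. Finally, $h_\al\le\int(\frac12f(u_0)u_0-F(u_0))\le\al(M_0^{q-2}+\be M_0^{p-2})$, so this case does not occur for $\al<\bar\al$.
\end{proof}

\subsection{Proof of Theorem \ref{many}}

In this subsection only the hypotheses of Theorem \ref{many} are assumed. For an integer $k$ define $\ep$ by $\al\ep^{-\sigma}=k\|Q\|_2^2$. Since $0<\sigma<2$,
\[
\ep\to0\quad\text{and}\quad\eta:=(k\ep^2)^{1/2}\to0\qquad\text{as }k\to\infty.
\]
Put $V_\ep=\ep^2V(\ep\,\cdot)$, $b=\be\ep^{2(q-p)/(q-2)}$, $f_b(t)=t_+^{q-1}+bt_+^{p-1}$ and $F_b(t)=\int_0^tf_b$. For $\mu\in[\frac12,2]$ let
\[
J(v)=J_\mu(v)=\frac12\int\left(|\nabla v|^2+(\mu+V_\ep)v^2\right)-\int F_b(v),
\]
and let $J^0$ be the same functional without $V_\ep$. For large $k$, nonzero critical points of $J$ are positive. If $v$ is one with $\|v\|_2^2=k\|Q\|_2^2$, then
\begin{equation}\label{scale}
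u=\ep^{-2/(q-2)}v(\cdot/\ep),\qquad\la=\mu\ep^{-2}
\end{equation}
solves \eqref{eq}.

The function $Q_\mu=\mu^{1/(q-2)}Q(\sqrt\mu\,\cdot)$ is a critical point of $J^0$ for $b=0$, and the kernel of the Hessian there is spanned by $\partial_1Q_\mu,\dots,\partial_NQ_\mu$ \cite{K,W}. For small $b$, the implicit function theorem in $H^1_{\rm rad}$ gives a positive radial critical point $U=U_{\mu,b}$ of $J^0$. It is continuous in $\mu$, and $U\to Q_\mu$ in $H^1\cap L^\infty$ as $b\to0$, uniformly in $\mu$. Set $d=d(\mu,b)=J^0(U)$. Comparison outside a fixed ball, first with $e^{-r/2}$ and then with $r^{-(N-1)/2}e^{-\sqrt\mu r}(1\pm r^{-1/2})$, gives the uniform bounds
\[
C^{-1}\omega(|x|)\le U(x)\le C\omega(|x|),\qquad\omega(r)=(1+r)^{-\frac{N-1}2}e^{-\sqrt\mu\,r}.
\]

For $0\le j\le k$ and $y=(y_1,\dots,y_j)\in(\R^N)^j$ define
\[
I_i=\sum_{l\ne i}\omega(|y_i-y_l|),\qquad I=I(y)=\sum_iI_i,\qquad\mathcal C_j=\{y:I(y)<\eta\}.
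\]
Points of a configuration in $\mathcal C_j$ have mutual distances at least $\rho$, where $\omega(\rho)=\eta$ and so $\rho\to\infty$. From now on $k$ is large and $o(1)$ refers to $k\to\infty$. All constants and all $o(1)$ terms are uniform in $\mu$, $j$ and $y\in\mathcal C_j$.

Fix $\zeta(x)=x\zeta_0(|x|)\in C_c^\infty(B_1,\R^N)$ with $\zeta_0\ge0$ and with components orthonormal in $L^2$. Integration by parts shows that $\int Q_\mu D\zeta$ is a positive multiple of the identity matrix. Write $U_i=U(\cdot-y_i)$, $\zeta_i=\zeta(\cdot-y_i)$ for $1\le i\le j$, and
\[
W=W_y=\sum_iU_i,\qquad H_y=\left\{v\in H^1:\int v\zeta_i=0\text{ for all }i\right\},\qquad\Pi_yv=v-\sum_i\zeta_i\cdot\int v\zeta_i.
\]
Thus $\Pi_y$ projects onto $H_y$. Let $\ti W=\ti W_y=\Pi_yW_y$.

\begin{lemma}\label{ansatz}
There is $c_0>0$ such that for $y\in\mathcal C_j$ we have $\|\ti W\|_2^2\le Ck$ and
\[
\|\ti W-W\|^2+\|(J^0)'(\ti W)\|_{H^{-1}}^2=o(1)I,\qquad-CI\le J^0(\ti W)-jd\le-c_0I.
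\]
\end{lemma}

\begin{proof}
Let $P_i$ be the set of points for which $y_i$ is a nearest point of the configuration. Put $r=|x-y_i|$ and $T_i=W-U_i$. Counting the points $y_l$ in shells about $x$ gives, on $P_i$,
\begin{equation}\label{cell}
W\le C(1+r)^N\omega(r),\qquad T_i\le C(1+\rho)^N\omega(\rho/2)=o(1).
\end{equation}
Since $\omega$ is decreasing and $\omega(r)\omega(r')\le\omega(r+r')$, we have $U_iT_i\le CI_i$. Hence $|\int W\zeta_i|=|\int T_i\zeta_i|\le CI_i$, and $\|\ti W-W\|^2\le CI^2$. By \eqref{cell}, $W$ is uniformly bounded and $\|W\|_2^2\le Ck$. So $(J^0)''$ is uniformly bounded near $W$, and it suffices to prove the remaining estimates with $W$ in place of $\ti W$.

On $P_i$ we have $WT_i\le C(1+r)^NI_i$. For $s\in\{p,q\}$ this yields
\begin{equation}\label{inter}
\sum_i\int_{P_i}W^{s-1}T_i\le CI.
\end{equation}
Also on $P_i$,
\[
\Big(W^{s-1}-\sum_lU_l^{s-1}\Big)^2\le CW^{2s-4}T_i^2\le CW^{s-1}T_i\cdot T_i^{\min\{1,s-2\}}.
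\]
As $(J^0)'(W)=\sum_lf_b(U_l)-f_b(W)$, we obtain $\|(J^0)'(W)\|_2^2=o(1)I$.

The equation for $U$ gives $J^0(W)-jd=G_q+bG_p$, where
\[
G_s=\frac12\sum_{i\ne l}\int U_i^{s-1}U_l-\frac1s\int\Big(W^s-\sum_iU_i^s\Big).
\]
Apply the inequality $a^s+(s-1)a^{s-1}(1-a)\le a$, valid for $0\le a\le1$, to $a=U_i/W$ and sum over $i$. This gives
\[
(s-1)\sum_{i\ne l}U_i^{s-1}U_l\le W^s-\sum_iU_i^s.
\]
On $P_i$ the right side is at most $sW^{s-1}T_i$. So $|G_s|\le CI$ by \eqref{inter}, and
\[
G_q\le-\frac{q-2}{2q}\sum_{i\ne l}\int_{B(y_i,1)}U_i^{q-1}U_l\le-I/C.
\]
Since $b\to0$, the lemma follows.
\end{proof}

\begin{lemma}\label{reduction}
There is $r_0>0$ such that for $y\in\mathcal C_j$ the restriction $J|_{H_y}$ has exactly one critical point $v_y=v_{\mu,y}$ in $\mathcal B_y=\{w\in H_y:\|w-W_y\|\le r_0\}$. It has the following properties.
\begin{itemize}
\item[\rm(i)] $\|v_y-W_y\|=o(1)$, and $|J(w)-J(v_y)|\le C\|J'(w)\|_{H_y^*}^2$ for all $w\in\mathcal B_y$.
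\item[\rm(ii)] The function $\Phi_j(y)=J(v_y)-jd$ satisfies $-CI-C\eta^2\le\Phi_j(y)\le-\frac12c_0I+C\eta^2$.
\item[\rm(iii)] $J_\mu(v_{\mu,y})$ is of class $C^1$ in $(\mu,y)$, and its $\mu$-derivative is $\frac12\|v_{\mu,y}\|_2^2$. If its $y$-gradient vanishes, then $J_\mu'(v_{\mu,y})=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $J''(W)$ is uniformly invertible on $H_y$. Choose Lipschitz functions $\chi_0,\dots,\chi_j$ with $\sum\chi_i^2=1$ and $|\nabla\chi_i|\le C/\rho$, such that for $i\ge1$ the function $\chi_i$ equals $1$ on $B(y_i,\rho/6)$ and vanishes outside $B(y_i,\rho/3)$. Let
\[
L_0[\phi,\psi]=\int(\nabla\phi\cdot\nabla\psi+\mu\phi\psi),\qquad L_i[\phi,\psi]=L_0[\phi,\psi]-(q-1)\int Q_\mu^{q-2}(\cdot-y_i)\phi\psi\quad(i\ge1).
\]
The space $H_{(y_i)}$ is a complement of the kernel of the Fredholm form $L_i$. Hence $L_i$ is invertible on it, uniformly in $\mu$.

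Let $\phi\in H_y$. Then $\chi_i\phi\in H_{(y_i)}$ for $i\ge1$. So there are $\psi_0\in H^1$ and $\psi_i\in H_{(y_i)}$ with $L_i[\chi_i\phi,\psi_i]=\|\chi_i\phi\|^2$ and $\|\psi_i\|\le C\|\chi_i\phi\|$ for all $i\ge0$. The function $\psi=\sum\chi_i\psi_i$ belongs to $H_y$. Each point lies in at most two of the supports, so $\|\psi\|\le C\|\phi\|$. By \eqref{cell}, the coefficients of $J''(W)$ and $L_i$ differ by $o(1)$ on the support of $\chi_i$. Therefore
\[
J''(W)[\phi,\psi]=\sum_iL_i[\chi_i\phi,\psi_i]+o(1)\|\phi\|^2=(1+o(1))\|\phi\|^2.
\]
Being symmetric, $J''(W)$ defines an isomorphism $\mathcal L:H_y\to H_y^*$ with $\|\mathcal L^{-1}\|\le C$.

Since $W$ is uniformly bounded, for each $a>0$ we have $|f_b'(W+\phi)-f_b'(W)|\le a+C_a|\phi|^{q-2}$. So for a small $r_0$ independent of $k$, the map $w\mapsto w-\mathcal L^{-1}(J'(w)|_{H_y})$ is $\frac12$-Lipschitz on $\mathcal B_y$. By Lemma \ref{ansatz},
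\[
\|J'(\ti W)\|_{H^{-1}}^2\le o(1)I+Ck\ep^4=o(1).
\]
Hence this map has a unique fixed point $v_y$, and $\|w-v_y\|\le C\|J'(w)\|_{H_y^*}$ on $\mathcal B_y$. Taylor's formula at $v_y$ gives (i). Taking $w=\ti W$ and using $|\int V_\ep\ti W^2|\le C\eta^2$ gives (ii).

For (iii), note that $v=v_{\mu,y}$ and suitable $\ell_i\in\R^N$ solve the system $J_\mu'(v)=\sum\ell_i\cdot\zeta_i$, $\int v\zeta_i=0$. This system is $C^1$ in $(v,\ell,\mu,y)$, and its derivative in $(v,\ell)$ is invertible. By uniqueness and the implicit function theorem, $v$ is $C^1$ in $(\mu,y)$. Since $\partial_\mu v\in H_y$, the formula for the $\mu$-derivative follows. Differentiating the constraints gives
\[
\frac{\partial}{\partial y_{i,a}}J(v_y)=\ell_i\cdot\int v_y\,\partial_a\zeta_i,\qquad a=1,\dots,N.
\]
The matrix $\int v_yD\zeta_i=\int Q_\mu D\zeta+o(1)$ is invertible. So all $\ell_i$ vanish if the $y$-gradient does.
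\end{proof}

By (ii),
\begin{equation}\label{interior}
\Phi_j(y)\ge0\quad\text{implies}\quad I(y)\le C\eta^2\le\eta/2.
\end{equation}
Let $m_j=\sup_{\mathcal C_j}\Phi_j$. For $j=0$ we have $v_y=0$ and $m_0=0$.

\begin{lemma}\label{attained}
For $1\le j\le k$ we have $m_j>m_{j-1}$, and $m_j$ is attained.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $y\in\mathcal C_{j-1}$ attain $m_{j-1}\ge0$. Write $v=v_y$, $\phi=v-W_y$, $U_z=U(\cdot-z)$ and $\vartheta=\min\{1,p-2\}$.

{\bf Step 1.} \emph{Choice of a new point.} The functions $\xi\mapsto\int(V(\xi+\ep x)-V(\xi))U^2(x)\,dx$ tend to $0$ in $L^1_{\rm loc}$, uniformly in $\mu$. Since $V_+\ne0$, there is a fixed $\delta_0>0$ such that
\begin{equation}\label{gain}
\int V_\ep U_z^2\ge2\delta_0\ep^2
\end{equation}
for all $z$ in a set of measure at least $2\delta_0\ep^{-N}$. Remove from this set the balls $B(y_i,\ep^{-1/3})$. Their total measure is at most $Ck\ep^{-N/3}=o(\ep^{-N})$, because $k=o(\ep^{-2})$ and $N\ge3$. By Fubini's theorem and $\|\phi\|=o(1)$,
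\[
\iint U_z^\vartheta(\phi^2+|\phi|^q)\,dx\,dz=o(1).
\]
So the inner integral is $o(\ep^N)$ for some remaining $z$. For this $z$, the quantities $\int U_z^\vartheta W_y$ and $\sum_i\omega(|z-y_i|)$ are smaller than any power of $\ep$. Hence
\begin{equation}\label{quiet}
\int U_z^\vartheta(v^2+|v|^q)\le\ep^3,
\end{equation}
and $\hat y=(y,z)\in\mathcal C_j$ by \eqref{interior}.

{\bf Step 2.} \emph{The inequality $m_j>m_{j-1}$.} From $|f_b'(t+U_z)-f_b'(t)|\le CU_z^\vartheta(1+|t|^{q-2})$ we obtain by integration
\begin{gather*}
|f_b(v+U_z)-f_b(v)-f_b(U_z)|\le CU_z^\vartheta(|v|+|v|^{q-1}),\\
|F_b(v+U_z)-F_b(v)-F_b(U_z)-f_b(U_z)v|\le CU_z^\vartheta(v^2+|v|^q).
\end{gather*}
Combining these with \eqref{gain}, \eqref{quiet} and the equations for $v$ and $U_z$, we get
\[
\|J'(v+U_z)\|_{H_y^*}\le C\ep^{3/2},\qquad J(v+U_z)\ge J(v)+d+\delta_0\ep^2-C\ep^3.
\]
Let $w=\Pi_{\hat y}(v+U_z)$. The difference $v+U_z-w$ is the sum of two terms. The first, $\zeta(\cdot-z)\cdot\int v\zeta(\cdot-z)$, lies in $H_y$ and has norm $O(\ep^{3/2})$ by \eqref{quiet}. The second, $\sum_i\zeta_i\cdot\int U_z\zeta_i$, is smaller than any power of $\ep$. As $J'(v+U_z)$ is bounded in $H^{-1}$, both estimates above also hold for $w$. Since $w\in\mathcal B_{\hat y}$ and $H_{\hat y}\subset H_y$, Lemma \ref{reduction}(i) gives
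\[
m_j\ge\Phi_j(\hat y)\ge m_{j-1}+\delta_0\ep^2-C\ep^3>m_{j-1}.
\]

{\bf Step 3.} \emph{$m_j$ is attained.} Keep $k$ fixed and let $(y^n)$ be a maximizing sequence. If it is bounded, then \eqref{interior} shows that it converges in $\mathcal C_j$. Otherwise, after relabelling, its first $l<j$ points converge to some $y'\in\mathcal C_l$, and the others form a configuration $z^n\in\mathcal C_{j-l}$ whose points all tend to infinity. Then
\[
w_n:=\Pi_{y^n}(v_{y'}+\ti W_{z^n})=v_{y'}+\ti W_{z^n}+o_n(1)\in\mathcal B_{y^n},
\]
where $o_n(1)\to0$ as $n\to\infty$. The two summands separate and $V$ decays at infinity. Therefore
\[
J(w_n)=J(v_{y'})+J^0(\ti W_{z^n})+o_n(1),\qquad\|J'(w_n)\|_{H_{y^n}^*}\le\|(J^0)'(\ti W_{z^n})\|_{H^{-1}}+o_n(1).
\]
Lemmas \ref{ansatz} and \ref{reduction}(i) give $\Phi_j(y^n)\le\Phi_l(y')-\frac12c_0I(z^n)+o_n(1)$. So $m_j\le m_l$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{many}]
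Define
\[
\Lambda_k(\mu)=\frac1k\max_{y\in\mathcal C_k}J_\mu(v_{\mu,y})-\frac\mu2\|Q\|_2^2,\qquad\mu\in[\tfrac12,2].
\]
For fixed $k$, the function $I(y)$ is Lipschitz in $\mu$, uniformly in $y$. By \eqref{interior}, a maximizer for $\mu$ therefore stays in $\mathcal C_k$ for all parameters within a fixed distance of $\mu$. The $\mu$-derivative in Lemma \ref{reduction}(iii) is at most $Ck$, so $\Lambda_k$ is continuous.

By Lemmas \ref{reduction}(ii) and \ref{attained}, $0<m_k\le C\eta^2$. Hence $\Lambda_k$ converges uniformly to $\Lambda(\mu)=d(\mu,0)-\frac\mu2\|Q\|_2^2$. This function is defined for all $\mu>0$, and
\[
\Lambda(0+)=0,\qquad\Lambda'(\mu)=\tfrac12\left(\mu^{-\sigma/2}-1\right)\|Q\|_2^2.
\]
Thus $1$ is its only maximum point and $\Lambda(1)>0$. It follows that $\Lambda_k$ has an interior maximum point $\mu_k$, and $\mu_k\to1$.

Let $y^k$ be a maximizer for $\mu_k$. Then $(\mu_k,y^k)$ is an interior maximum point of $J_\mu(v_{\mu,y})-\frac{k\mu}2\|Q\|_2^2$. By Lemma \ref{reduction}(iii), the function $v=v_{\mu_k,y^k}$ is a critical point of $J_{\mu_k}$ with $\|v\|_2^2=k\|Q\|_2^2$. Now \eqref{scale} gives a positive solution of \eqref{eq} with $\la_k=\mu_k\ep^{-2}$ and $E_V(u_k)=k\ep^{\sigma-2}\Lambda_k(\mu_k)\to\infty$.
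\end{proof}

\subsection{Proofs of Theorems \ref{nonexist} and \ref{main}}

\begin{lemma}\label{radial}
Let $\be\le0$, let $\theta_n\ge0$ be bounded, and let $u_n\in H^1(\R^N)$ be positive solutions of $-\De u+(\theta_nV_*+\la_n)u=f(u)$.
\begin{itemize}
\item[\rm(i)] Suppose $\la_n\to\la<\infty$, and either $\la>0$, or $\be<0$ and all $\theta_n=0$. Then, after a translation when $\theta_n=0$, the $u_n$ are dominated by a fixed $L^2$ function.
\item[\rm(ii)] If $\la_n\to\infty$, then $\|u_n\|_2\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(i), $\la_n\ge0$. The potential is radial and nondecreasing. In all cases considered, and for large $n$, we have $f'(s)\le\theta_nV_*(x)+\la_n$ for small $s>0$ and large $|x|$. Under these conditions the moving plane theorem \cite{LN} shows that $u_n$ is radially decreasing, about the origin if $\theta_n>0$. We place the centre at the origin in any case.

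(i) The $u_n$ are uniformly bounded by Lemma \ref{basic}(ii). For uniform decay we argue as in \cite{JZZ}. The function $g(t)=f(t)-\la t$ has exactly one positive zero $t_1$, and $g<0$ on $(0,t_1)$. Suppose $u_n(r_n)=a\in(0,t_1)$ with $r_n\to\infty$. Then $u_n(r_n+\cdot)$ converges locally to a bounded nonincreasing solution of $-v''=g(v)$ on $\R$ with $v(0)=a$. Its limits at $-\infty$ and $+\infty$ must be $t_1$ and $0$. Conservation of energy gives $\int_0^{t_1}g=0$, which is false.

Hence $u_n(x)\to0$ as $|x|\to\infty$, uniformly in $n$. Outside a fixed ball we thus have $\De u_n\ge\frac\la4u_n$ in the first case and $\De u_n\ge\frac{|\be|}2u_n^{p-1}$ in the second. Comparison gives $u_n\le Ce^{-\sqrt\la|x|/2}$ or $u_n\le C|x|^{-2/(p-2)}$, respectively. Both are square integrable at infinity, since $p<2+\frac4N$.

(ii) The functions $v_n=\la_n^{-1/(q-2)}u_n(\cdot/\sqrt{\la_n})$ are uniformly bounded by Lemma \ref{basic}(ii). They solve $-\De v+(1+o(1))v=v^{q-1}+o(1)v^{p-1}$. The argument for (i) bounds them in $L^2$, so $\|u_n\|_2^2=\la_n^{-\sigma/2}\|v_n\|_2^2\to0$.
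\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{nonexist}]
(i) For $\be<0$, Lemma \ref{radial} shows that the masses of positive solutions are bounded. For $\be>0$ this is the mixed case of the main theorem of \cite{JZZ}, which applies because $f(s)s\le2^*F(s)$.

(ii) The Aubin--Talenti function $U_*=(1+|x|^2)^{-(N-2)/2}$ solves $-\De U_*+V_*U_*=0$. So for $\theta>1$ there is $\phi\in C_c^\infty(\R^N)$ with $\int(|\nabla\phi|^2+\theta V_*\phi^2)<0$. By Lemma \ref{basic}(i), the frequencies of positive solutions have a positive lower bound. Their masses are then bounded by Lemma \ref{radial}.

(iii) Since $N\ge5$, we have $U_*\in H^1$. First let $u$ be a positive solution for $\theta=1$, of any mass. Testing with $U_*$ gives
\begin{equation}\label{zero}
\int uU_*\left(u^{q-2}-\la\right)=0.
\end{equation}
Thus $\la>0$, and $u$ is radially decreasing. Moreover
\[
-r^{N-1}U_*^2\left(u/U_*\right)'=\int_0^ruU_*\left(u^{q-2}-\la\right)s^{N-1}ds\ge0,
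\]
because the integrand changes sign once, from positive to negative, and has total integral $0$. Therefore $u\le u(0)U_*\le C(1+\la)^{1/(q-2)}U_*$. Together with Lemma \ref{radial}(ii), this shows that for $\theta=1$ all masses are at most some $\al^*<\infty$.

Fix $\al>\al^*$, and suppose that there are positive solutions $(\la_n,u_n)$ of mass $\al$ for a sequence $\theta_n\uparrow1$. By Lemma \ref{radial}(ii), $\la_n\to\la\in[0,\infty)$. Hence $u_n$ is bounded in $L^\infty$, and by the equation also in $H^1$. If $\la>0$, Lemma \ref{radial}(i) yields a positive solution of mass $\al$ for $\theta=1$, which is impossible. So $\la=0$.

By \eqref{zero} and Lemma \ref{basic}(iii), there is no positive $H^1$ solution with frequency $0$ for the potential $V_*$ or $0$. Thus every sequence of translates of $u_n$ tends weakly to $0$. Since $2<N(q-2)/2<2^*$, Lions' lemma gives $\|u_n^{q-2}\|_{N/2}\to0$. Also $\|V_*u_n\|_{2N/(N+4)}\to0$, because $V_*\in L^{N/2}$ and $u_n\to0$ in $L^2_{\rm loc}$. Finally,
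\[
0<u_n\le(-\De)^{-1}\left(|V_*|u_n+u_n^{q-1}\right).
\]
For $N\ge5$ the operator $(-\De)^{-1}$ is bounded from $L^{2N/(N+4)}$ to $L^2$, by the Hardy--Littlewood--Sobolev inequality. We reach the contradiction
\[
\sqrt\al\le C\|V_*u_n\|_{2N/(N+4)}+C\|u_n^{q-2}\|_{N/2}\sqrt\al\to0.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $V$ satisfy $(V_0)$. If $V\le0$ almost everywhere, (i) and (ii) follow from Theorem \ref{negative} and \eqref{full}. Otherwise they follow from Theorem \ref{many}, whose decay hypothesis holds because $V\in L^{N/2}$. Part (iii) follows from Theorem \ref{nonexist} and $\|\theta V_*\|_{N/2}=\theta S$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AcW} N. Ackermann, T. Weth, Unstable normalized standing waves for the space periodic NLS, Anal. PDE 12 (2019), 1177--1213.

\bibitem{AW} W. Ao, J. Wei, Infinitely many positive solutions for nonlinear equations with non-symmetric potentials, Calc. Var. Partial Differential Equations 51 (2014), 761--798.

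\bibitem{BMRV} T. Bartsch, R. Molle, M. Rizzi, G. Verzini, Normalized solutions of mass supercritical Schr\"odinger equations with potential, Comm. Partial Differential Equations 46 (2021), 1729--1756.

\bibitem{BQZ} T. Bartsch, S. Qi, W. Zou, Normalized solutions to Schr\"odinger equations with potential and inhomogeneous nonlinearities on large convex domains, arXiv:2306.07826 (whose numbering we use). Journal version, on large smooth domains: Math. Ann. 390 (2024), 4813--4859.

\bibitem{BC} V. Benci, G. Cerami, Positive solutions of some nonlinear elliptic problems in exterior domains, Arch. Rational Mech. Anal. 99 (1987), 283--300.

\bibitem{BCJS} J. Borthwick, X. Chang, L. Jeanjean, N. Soave, Bounded Palais--Smale sequences with Morse type information for some constrained functionals, Trans. Amer. Math. Soc. 377 (2024), 4481--4517.

\bibitem{CJ} P. Carrillo, L. Jeanjean, Normalized solutions to mass supercritical Schr\"odinger equations with radial potentials, arXiv:2603.06390.

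\bibitem{CPS} G. Cerami, D. Passaseo, S. Solimini, Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, Comm. Pure Appl. Math. 66 (2013), 372--413.

\bibitem{CLY} X. Chang, M. Liu, D. Yan, Positive normalized solutions of Schr\"odinger equations with Sobolev critical growth in bounded domains, arXiv:2505.07578.

\bibitem{DZ} Y. Ding, X. Zhong, Normalized solution to the Schr\"odinger equation with potential and general nonlinear term: mass super-critical case, arXiv:2111.01687.

\bibitem{EL} M. J. Esteban, P.-L. Lions, Existence and non-existence results for semilinear elliptic problems in unbounded domains, Proc. Roy. Soc. Edinburgh Sect. A 93 (1982), 1--14.

\bibitem{GP} N. Ghoussoub, D. Preiss, A general mountain pass principle for locating and classifying critical points, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6 (1989), 321--330.

\bibitem{GS} B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.

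\bibitem{HIJ} Z. He, N. Ikoma, C. Ji, Normalized solutions of $L^2$-supercritical NLS equations with periodic potentials, arXiv:2609.02147.

\bibitem{H} H. Hofer, A geometric description of the neighbourhood of a critical point given by the mountain-pass theorem, J. London Math. Soc. 31 (1985), 566--570.

\bibitem{J} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, Nonlinear Anal. 28 (1997), 1633--1659.

\bibitem{JT} L. Jeanjean, K. Tanaka, A positive solution for a nonlinear Schr\"odinger equation on $\R^N$, Indiana Univ. Math. J. 54 (2005), 443--464.

\bibitem{JZZ} L. Jeanjean, J. Zhang, X. Zhong, A global branch approach to normalized solutions for the Schr\"odinger equation, J. Math. Pures Appl. 183 (2024), 44--75.

\bibitem{JZ} Z.-F. Jin, W. Zhang, Existence and nonexistence of normalized solutions for nonlinear Schr\"odinger equation involving combined nonlinearities in bounded domain, arXiv:2602.16263.

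\bibitem{KW} X. Kang, J. Wei, On interacting bumps of semi-classical states of nonlinear Schr\"odinger equations, Adv. Differential Equations 5 (2000), 899--928.

\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\De u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LN} Y. Li, W.-M. Ni, Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, Comm. Partial Differential Equations 18 (1993), 1043--1054.

\bibitem{LNW} F.-H. Lin, W.-M. Ni, J. Wei, On the number of interior peak solutions for a singularly perturbed Neumann problem, Comm. Pure Appl. Math. 60 (2007), 252--281.

\bibitem{LL} X. Lin, Z. Lv, Normalized solutions on large smooth domains to the Schr\"odinger equation with potential and general nonlinearity: mass super-critical case, arXiv:2501.04893.

\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

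\bibitem{MRV} R. Molle, G. Riey, G. Verzini, Normalized solutions to mass supercritical Schr\"odinger equations with negative potential, J. Differential Equations 333 (2022), 302--331.

\bibitem{PPVV} B. Pellacci, A. Pistoia, G. Vaira, G. Verzini, Normalized concentrating solutions to nonlinear elliptic problems, J. Differential Equations 275 (2021), 882--919.

\bibitem{So} N. Soave, Normalized ground states for the NLS equation with combined nonlinearities, J. Differential Equations 269 (2020), 6941--6987.

\bibitem{WY} J. Wang, Z. Yin, Normalized solutions for Schr\"odinger equations with potential and general nonlinearities involving critical case on large convex domains, arXiv:2311.04914.

\bibitem{W} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985), 472--491.

\end{thebibliography}

\end{document}
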